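\documentclass[aps,prc,groupedaddress,manuscript]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Baryon-conserving Wigner coalescence and the rapidity distribution of free protons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Free-proton spectra are usually extracted from transport models either with fitted coalescence cuts $(R_0,P_0)$ or with a Wigner projection that counts nucleons more than once. We construct an afterburner that has no fitted cuts, conserves baryon number and charge in every event, and reproduces exactly the Wigner coalescence formula evaluated with the nucleons that remain free. For deuterons from an uncorrelated source of any shape, this is proved at every phase-space density, under an optimal condition on the coalescence weights. For $d$, $t$, $^3$He and $^4$He together, it is proved for arbitrary wave functions up to a density corresponding to $21\%$ of clustered protons. The free-proton rapidity distribution then follows from one equation with a unique solution. In a dilute uniform source, the cuts (3.8 fm, 0.3 GeV$/c$) bind 4.5 times as many protons as the quantum projection.
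\end{abstract}

\maketitle

Heavy ion collisions at AGS and SPS energies compress nuclear matter to large net-baryon densities, where a transition to quark matter is being sought. Much of the evidence is carried by protons, through their stopping, their flow and their number fluctuations. A detector, however, records as protons only those that are not bound in nuclei. In central Au+Au collisions at 1.5 GeV$/$nucleon about one third of the charge is bound \cite{FOPI}, and the treatment of clusters remains a major uncertainty of transport calculations at high baryon density \cite{Sorensen}.

Li, Wang, Wang, Shen and Bleicher \cite{Li} showed that the UrQMD model with hadron potentials describes the E895 and NA49 proton rapidity distributions fairly well once clusters are removed. They linked any two nucleons with $\delta r<R_0$ and $\delta p<P_0$, adjusted $(R_0,P_0)$ to (3.8 fm, 0.3 GeV$/c$), and found about $10\%$ of the protons in clusters at 80 GeV$/$nucleon. They regarded the projection on nuclear Wigner functions \cite{Mattiello,Nagle} as apparently the sounder method, but set it aside because it violates baryon number conservation.

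This conflict persists in later work (see Ref.~\cite{EMMI} for a review). Box coalescence with spin-isospin factors describes light nuclei over a wide energy range, but still has fitted cuts \cite{Sombun,Hillmann}. A recent calculation with realistic few-body Wigner functions needs no such cuts, but leaves each nucleon available after it has been used \cite{Han}. Giving a contested nucleon to the first successful pair \cite{ToMCCA} restores conservation, but changes the yields by an amount that is not controlled at high density. The coarse-grained freeze-out of Ref.~\cite{Savchuk} depletes the free nucleons consistently, but matches only event-averaged densities to a thermal gas. Here we prove that wave-function weights, consistent depletion and event-by-event conservation can be had together, exactly. The work is analytic, and no transport calculation is reported.

We divide the proton and neutron phase spaces into finitely many cells $i$, with volumes $\Gamma_i$ in the measure $d\Gamma=d^3r\,d^3p/(2\pi\hbar)^3$. The cells may be arbitrarily small, and none of our bounds depends on their size. An event has $k_i$ nucleons in cell $i$, with mean $f_i>0$. The source is called Poissonian if the $k_i$ are independent Poisson variables. A \emph{candidate} is a set of nucleons of the event with the composition of $d$, $t$, $^3$He or $^4$He. Its \emph{type} $c=(c_i)$ lists how many of its nucleons lie in each cell. Two different candidates are \emph{rivals} if they share a nucleon.

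An \emph{afterburner} is a rule, possibly random, that selects from each event a set $M$ of disjoint candidates and leaves the other nucleons free. It therefore conserves baryon number and charge in every event, and also three-momentum if each cluster is given the sum of its nucleon momenta. As in Ref.~\cite{Li}, binding energies are neglected. Let $m_c(M)$ be the number of clusters of type $c$ in $M$. A spectrum $n=(n_c)$ is \emph{realizable} if some afterburner gives $\langle m_c\rangle=n_c$ for all $c$.

In quantum molecular dynamics the nucleons are Gaussian wave packets of a common width, centered at phase-space points $\xi_l$. For a nucleus with $A=Z+N$ nucleons, spin $J$ and internal spatial wave function $\psi$, symmetric in like nucleons, the Wigner projection of these packets is
\begin{equation}
w=g\,|\langle\psi|\xi_1\dots\xi_A\rangle|^2\le g,\qquad g=\frac{Z!\,N!\,(2J+1)}{2^A}. \label{w}
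\end{equation}
The overlap is taken in the internal coordinates, and $g=\frac34,\frac12,\frac12,\frac14$ for $d$, $t$, $^3$He and $^4$He. Nonrelativistically, for any $\psi$ and $1\le s<A$,
\begin{equation}
\int w\;d\Gamma_{s+1}\cdots d\Gamma_A\le g\,(A/s)^3, \label{sum}
\end{equation}
with equality for $s=1$. To see this, note that a product of Gaussians of equal width remains such a product under orthogonal changes of the $A$ coordinates. Choose the center of mass, the internal coordinates of the first $s$ nucleons, those of the other $A-s$, and $\zeta=\sqrt{s(A-s)/A}$ times the separation of the two centroids. Passing from $\sqrt{A-s}$ times the second centroid to $\zeta$ gives the six-dimensional Jacobian $(A/s)^3$. By completeness of the packets, the remaining integral is an expectation value of the reduced density matrix of the first group. This is at most one, and equals one for $s=1$.

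Let $w_c$ be the cell average of $w$, and write $f^c=\prod_i f_i^{c_i}$ and $c!=\prod_i c_i!$. A Poissonian event contains on average $f^c/c!$ candidates of type $c$, so the usual Wigner yield is $n^W_c=w_cf^c/c!$. At high density this binds more protons than there are. We instead require the same formula to hold for the mean numbers $\phi_i$ of nucleons that remain free:
\begin{equation}
n_c=w_c\,\frac{\phi^c}{c!},\qquad \phi_i+\sum_c c_i\,n_c=f_i . \label{law}
\end{equation}
This is the law of mass action, long used for light nuclei \cite{Mekjian,Siemens}, written with Wigner weights. It agrees with $n^W$ at low density, and with the chemical equilibrium of an ideal gas for a uniform source. It has exactly one positive solution. Indeed, with $\phi_i=e^{\mu_i}$ it is the stationarity condition of $\sum_i(e^{\mu_i}-f_i\mu_i)+\sum_cw_ce^{c\cdot\mu}/c!$, which is strictly convex and tends to infinity with $|\mu|$. We write $u_i=\phi_i/f_i$.

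Equation (\ref{law}) balances only averages. In a single event a proton may have no partner or many competing ones, so it is not evident that any afterburner obeys it. Our main results are the following.

(i) \emph{If only deuterons are formed, the solution of Eq.~(\ref{law}) is realizable for every Poissonian source, at every density, and for all weights $0\le w_c\le1$. The bound $1$ cannot be raised. The same holds for fixed numbers of protons and neutrons placed independently of each other.}

(ii) \emph{If $d$, $t$, $^3$He and $^4$He are all formed, with any weights obeying $0\le w\le g$ and Eq.~(\ref{sum}), the solution is realizable for every Poissonian source with $\phi_i/\Gamma_i\le0.04$ in all cells.}

(iii) \emph{In case (i) with all $w_c<1$, which includes the physical weights, and in case (ii), it is realized by drawing $M$ in each event with the probability}
\begin{equation}
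P(M)\propto\exp\sum_c\theta_c\,m_c(M), \label{gibbs}
\end{equation}
\emph{where $\theta$ minimizes the convex function}
\begin{equation}
\Phi_n(\theta)=\Big\langle\ln\sum_Me^{\theta\cdot m(M)}\Big\rangle-\theta\cdot n . \label{Phi}
\end{equation}
Types with $n_c=0$ are excluded throughout. The $\theta_c$ are fixed by the source, the packet width and the wave functions, without reference to cluster data.

We begin with a criterion that holds for any event ensemble whose multiplicity has finite variance. It is an instance of the standard maximum-entropy duality \cite{Jaynes,Singh}. For $\theta\ge0$ let $F_\theta=\max_M\theta\cdot m(M)$ in a given event. Then $n$ is realizable if and only if
\begin{equation}
\langle F_\theta\rangle\ge\theta\cdot n\qquad\text{for all }\theta\ge0 . \label{crit}
\end{equation}
Necessity is clear. For sufficiency, split a real vector $\theta=\theta^+-\theta^-$ into its positive and negative parts. Every subset of an allowed $M$ is allowed, so the logarithm in Eq.~(\ref{Phi}) is at least $F_{\theta^+}$. For $0<\epsilon<1$, Eq.~(\ref{crit}) then gives
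\[
\Phi_{(1-\epsilon)n}(\theta)\ge\epsilon\,\theta^+\!\cdot n+(1-\epsilon)\,\theta^-\!\cdot n .
\]
Hence a minimum exists, and the vanishing of the gradient there says that Eq.~(\ref{gibbs}) realizes $(1-\epsilon)n$. There are countably many events, each with finitely many $M$. The probabilities therefore converge along a subsequence $\epsilon\to0$, and by dominated convergence the limit realizes $n$.

The same argument shows that Eq.~(\ref{gibbs}) realizes $n$ itself whenever some afterburner realizes $(1+\delta)n$ with $\delta>0$. Thus (iii) follows once (i) and (ii) are proved with such a margin.

Let us now prove (i). Let $i$ label proton cells and $j$ neutron cells. For a deuteron spectrum $n_{ij}\ge0$, put $\rho_i=\sum_jn_{ij}$, $\rho_j=\sum_in_{ij}$ and $\phi=f-\rho$. We show the stronger statement that
\begin{equation}
\phi\ge0\quad\text{and}\quad n_{ij}\le\phi_i\phi_j\ \text{ for all }i,j\qquad\Longrightarrow\qquad n\text{ is realizable.} \label{main}
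\end{equation}

Fix $\theta\ge0$, write $F=F_\theta$, and let $\Delta_iF$ be the change of $F$ when one nucleon is added to cell $i$. We need three inequalities:
\begin{equation}
\Delta_iF+\Delta_jF+\Delta_i\Delta_jF\ge\theta_{ij},\qquad
\Delta_i\Delta_jF\ge0,\qquad
\Delta_l\Delta_{l'}F\le0, \label{shap}
\end{equation}
where $l$ and $l'$ are cells, possibly equal, of the same species. The first holds because an added proton and an added neutron can be paired with each other. The other two are due to Shapley \cite{Shapley}, and we recall the argument.

Add two like nucleons $a,a'$ to an event $X$, and superpose optimal pairings of $X+a+a'$ and of $X$. Their bonds form alternating paths and cycles, in which $a$ and $a'$ are end points or isolated. A path from $a$ to $a'$ would have odd length, which is impossible for like nucleons. Exchanging the two pairings on the component of $a'$ gives pairings of $X+a$ and $X+a'$ with the same total weight. This proves the third inequality. For a proton $a$ and a neutron $a'$, superpose optimal pairings of $X+a$ and $X+a'$. A path from $a$ to $a'$ would now have even length, which is again impossible. The same exchange gives pairings of $X+a+a'$ and $X$, and proves the second inequality.

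Now let $H(\tau,\alpha,\beta)\ge0$ be the mean of $F$ for the Poissonian source with means $\tau\rho_i+\alpha\phi_i$ for protons and $\tau\rho_j+\beta\phi_j$ for neutrons. Since $F$ grows at most linearly, $H$ is smooth. Differentiating a Poisson average with respect to the mean in cell $i$ inserts $\Delta_i$. With subscripts denoting derivatives, Eq.~(\ref{shap}) and the hypothesis of Eq.~(\ref{main}) give $H_{\alpha\alpha}\le0$, $H_{\beta\beta}\le0$ and
\[
H_\tau=\sum_{ij}n_{ij}\langle\Delta_iF+\Delta_jF\rangle,\qquad
H_{\alpha\beta}=\sum_{ij}\phi_i\phi_j\langle\Delta_i\Delta_jF\rangle\ge\sum_{ij}n_{ij}\langle\Delta_i\Delta_jF\rangle .
\]
Adding the last two relations, we obtain $H_\tau+H_{\alpha\beta}\ge\Theta$, where $\Theta=\theta\cdot n$.

The key step is to restrict $H$ to the surface $\alpha\beta=\tau$, on which this becomes a diffusion inequality. Put $\alpha=\sqrt\tau\,e^{\eta}$, $\beta=\sqrt\tau\,e^{-\eta}$ and $U(\tau,\eta)=H(\tau,\alpha,\beta)$. Then
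\begin{align*}
U_\tau&=H_\tau+\frac{\alpha H_\alpha+\beta H_\beta}{2\tau},\\
U_{\eta\eta}&=\alpha^2H_{\alpha\alpha}+\beta^2H_{\beta\beta}-2\tau H_{\alpha\beta}+\alpha H_\alpha+\beta H_\beta ,
\end{align*}
so that
\begin{equation}
U_\tau-\frac{U_{\eta\eta}}{2\tau}=H_\tau+H_{\alpha\beta}-\frac{\alpha^2H_{\alpha\alpha}+\beta^2H_{\beta\beta}}{2\tau}\ge\Theta . \label{heat}
\end{equation}
The operator on the left annihilates $\alpha+\beta=2\sqrt\tau\cosh\eta$. For $\epsilon>0$, the function $Y=U-\Theta\tau+\epsilon(\alpha+\beta+\tau)$ therefore obeys $Y_\tau-Y_{\eta\eta}/2\tau\ge\epsilon$.

On a strip $0<\tau_0\le\tau\le1$, $Y$ tends to infinity uniformly as $|\eta|\to\infty$, so it attains its minimum. At a minimum with $\tau>\tau_0$ we would have $Y_\tau\le0$ and $Y_{\eta\eta}\ge0$, a contradiction. The minimum thus lies at $\tau=\tau_0$, where $Y\ge-\Theta\tau_0$. It follows that $U(1,0)\ge\Theta(1-\tau_0)-3\epsilon$. Letting $\epsilon,\tau_0\to0$ gives $U(1,0)\ge\Theta$. But $U(1,0)$ is $\langle F\rangle$ for the actual source $\rho+\phi=f$. This is Eq.~(\ref{crit}), and Eq.~(\ref{main}) is proved.

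The solution of Eq.~(\ref{law}) has $n_{ij}=w_{ij}\phi_i\phi_j$, so it is realizable if $w_{ij}\le1$. If all $w_{ij}<1$, then $(1+\delta)n$ also satisfies the hypothesis for small $\delta$, which supplies the margin for (iii). If $w>1$, take one proton cell and one neutron cell, each with mean $\lambda\to0$. The required yield $w\lambda^2[1+O(\lambda)]$ then exceeds the mean number $\lambda^2$ of candidates, so the bound is optimal.

Finally, consider a fixed number of independent nucleons, each with its own distribution over the cells. Replace one of them by $\nu$ independent copies. By the third inequality in Eq.~(\ref{shap}), the mean of $F$ is concave in $\nu$. Drawing $\nu$ from a Poisson distribution of mean one can therefore only lower it. Doing this for every nucleon produces the Poissonian source with the same $f$. Hence Eq.~(\ref{crit}) also holds for the original source, and (i) is proved.

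For heavier clusters Eq.~(\ref{shap}) is not available, and we use a random-priority rule of the kind known as contention resolution \cite{CVZ}. Each candidate of type $c$ is proposed independently with a probability $a_c$ and given a uniform random time $x\in[0,1]$. A proposed candidate is kept unless a heavier rival is proposed, or a rival of equal mass number is proposed at an earlier time. The kept candidates are disjoint. For a given candidate $C$ of type $c$, define
\begin{equation}
\kappa_c=\Big\langle\sum_{\rm heavier\ rivals}a+\frac12\sum_{\rm equal\ mass\ rivals}a\Big\rangle ,
\end{equation}
where the average is over the rest of the event. In any ensemble, the union bound shows that $C$ is kept with probability at least $a_c(1-\kappa_c)$.

For a Poissonian source this improves to $a_ce^{-\kappa_c}$. Given $C$, the other nucleons again form the same Poissonian source. At fixed $x$, the probability that no rival blocks $C$ is $Q=\prod(1-a')$, where $a'=a$ for heavier rivals and $a'=xa$ for those of equal mass. Scale the means of the other nucleons by $\sigma\in[0,1]$. Each of these rivals has a nucleon outside $C$, so $Q=1$ at $\sigma=0$. Moreover $\Delta_iQ\ge-QS_i$, with $S_i=\Delta_i\sum a'$. As functions of the occupation numbers, $Q$ is decreasing and $S_i$ is increasing. Harris's inequality for independent variables \cite{Harris} then gives $\langle QS_i\rangle\le\langle Q\rangle\langle S_i\rangle$, and so
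\[
\frac{d\langle Q\rangle}{d\sigma}=\sum_if_i\langle\Delta_iQ\rangle\ge-\langle Q\rangle\,\frac{d}{d\sigma}\Big\langle\sum a'\Big\rangle .
\]
Integrating, and averaging over $x$ with Jensen's inequality, proves the claim.

Equation (\ref{law}) requires a candidate of type $c$ to be formed with mean probability $\pi_c=w_cu^c$. Any surplus can be removed by dissolving clusters at random. Statement (ii), with its margin, therefore follows if
\begin{equation}
a_c\,e^{-\kappa_c}>\pi_c\qquad\text{for all }c . \label{cond}
\end{equation}
We choose $a_c=\frac43w_c$ for deuterons and $a_c=\frac32\pi_c$ for $A\ge3$. Both are at most one.

Let $\phi_i/\Gamma_i\le\gamma=0.04$. Consider the rivals of composition $(Z,N)$ that share with $C$ a given set of $Z_0$ protons and $N_0$ neutrons, and put $s=Z_0+N_0$. Each of their outside nucleons enters the mean sum of $\pi$ through $u_if_i=\phi_i$. By Eq.~(\ref{sum}) this sum is at most
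\[
\frac{g\,(A/s)^3\,\gamma^{A-s}}{(Z-Z_0)!\,(N-N_0)!},
\]
times the factors $u_i\le1$ of the shared nucleons. Table~\ref{tab} lists these bounds.

\begin{table}[htbp]
\caption{\label{tab} Upper bounds on the mean sum of $\pi$ over rivals that share a given set of nucleons. The factors $u_i\le1$ of the shared nucleons are omitted.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Shared nucleons & $d$ & $t$ and $^3$He & $^4$He\\ \hline
$p$ or $n$ & $6\gamma$ & $81\gamma^2/4$ & $8\gamma^3$\\
$pn$ & & $27\gamma/8$ & $2\gamma^2$\\
$pp$ or $nn$ & & $27\gamma/16$ & $\gamma^2$\\
$ppn$ or $pnn$ & & & $16\gamma/27$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For a candidate with $A=3$ the table gives
\[
\kappa_c\le\frac32\left[\frac12\left(\frac{243}{4}\gamma^2+\frac{135}{16}\gamma\right)+24\gamma^3+5\gamma^2+\frac{16}{27}\gamma\right]<0.377 .
\]
For $A=4$ it gives $\kappa_c\le\frac34(32\gamma^3+10\gamma^2+\frac{64}{27}\gamma)<0.09$. Both are below $\ln\frac32=0.405$, so Eq.~(\ref{cond}) holds for these types.

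For deuterons, write $1/u_i=1+D_i+T_i$, where $D_i$ and $T_i$ are the contributions of deuterons and of heavier clusters to $\sum_cc_in_c/\phi_i$. The first row of the table gives $D_i\le0.24$ and $T_i\le0.033$, so that $1/u_i\le1.273$ in all cells. For a candidate in cells $(i,j)$, there are three contributions to $\kappa_c$. Deuteron rivals that share the proton give $\frac23\sum_{j'}w_{ij'}f_{j'}\le0.85D_i$. Heavier rivals that share only the proton give $\frac32u_iT_i\le\frac32T_i$. The same two bounds hold for the neutron, and rivals that contain both nucleons give at most $\frac32(27\gamma/8+2\gamma^2)<0.208$. Therefore
\[
\ln\frac{a_ce^{-\kappa_c}}{\pi_c}\ge\ln\frac43-0.208+q_i+q_j,\qquad q=\ln(1+D+T)-0.85D-1.5T .
\]
The function $q$ is concave, so its minimum on $[0,0.24]\times[0,0.033]$ lies at a corner. The corner values are $0$, $0.011$, $-0.017$ and $-0.012$, so $q>-0.018$. The right-hand side exceeds $0.04$. This proves (ii) and completes (iii).

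The same rule also gives an exact result for arbitrarily correlated events, such as those produced by mean fields. Let $\kappa^W_c$ be $\kappa_c$ evaluated with $a=w$, a number that can be read off an event sample. Choosing $a=\frac43w$ for all species, a candidate is kept with probability at least $\frac43w_c(1-\frac43\kappa^W_c)$. This exceeds $w_c$ if $\kappa^W_c<3/16$. When that holds for all types, Eq.~(\ref{gibbs}) reproduces the ordinary Wigner spectra of all four species without using any nucleon twice.

Two features of these results cannot be removed. First, no analogue of (i) holds for heavier clusters with general weights. If only $^4$He is formed, from one proton cell and one neutron cell of mean $\lambda\to\infty$, Eq.~(\ref{law}) leaves of order $\lambda^{1/4}$ nucleons free. Yet the excess $|k_p-k_n|\sim\lambda^{1/2}$ can never be bound.

Second, the afterburner must depend on the source. For the same two cells, any fixed rule, including any choice of $(R_0,P_0)$, gives a deuteron yield $n(\lambda)$ that is $e^{-2\lambda}$ times an everywhere convergent power series. If $n=w(\lambda-n)^2$ held on an interval with $w>0$, we would have $[1+2w(\lambda-n)]^2=1+4w\lambda$ for all complex $\lambda$. This is impossible, because the square of an entire function has no simple zero.

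We next consider the rapidity distribution. The number of free protons in a rapidity bin is $\sum_{i\in\rm bin}f_iu_i$, and Eq.~(\ref{law}) can be written as
\begin{equation}
u_i=\Big[1+\frac1{f_i}\sum_cc_i\,n^W_c\,\frac{u^c}{u_i}\Big]^{-1}. \label{u}
\end{equation}
Antiprotons are treated separately in the same way, and subtracted to give net protons. The right-hand side is nonincreasing in every $u$. Iterating from $u=1$ therefore gives lower and upper bounds on the spectrum in turn. The first iterate, with Jensen's inequality, gives
\begin{equation}
\frac{dN_p^{\rm free}}{dy}\ge\frac{1}{1+B^W(y)}\,\frac{dN_p^{\rm all}}{dy},
\end{equation}
where $B^W(y)$ is the bound fraction in the bin according to $n^W$. Simply subtracting the Wigner yields gives the factor $1-B^W(y)$, which always removes too many protons and can even be negative.

The size of the overcounting can be bounded without knowing the source. Let $N_p$ and $N_n$ be the mean total numbers of protons and neutrons, and $B_p$ and $B_n$ their clustered fractions. Let $N_K$ and $N_K^W$ be the sums of $n_c$ and $n^W_c$ over the types of a nucleus $K$. Equation (\ref{law}) implies $\sum_cn_c\ln(n^W_c/n_c)=\sum_if_i\chi(u_i)$, where $\chi(u)=-(1-u)\ln u$ is convex. Applying Jensen's inequality to each side gives
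\begin{equation}
\sum_KN_K\ln\frac{N^W_K}{N_K}\ge-N_pB_p\ln(1-B_p)-N_nB_n\ln(1-B_n), \label{over}
\end{equation}
with equality when $u$ is constant for each nucleon species. For deuterons alone this reads $N_d\le N^W_d(1-B_p)(1-B_n)$. For $B_p=B_n=B$, the right-hand side of Eq.~(\ref{over}) equals $-\ln(1-B)\sum_KA_KN_K$. At least one nucleus is then overestimated by a factor $(1-B)^{-A}$ or more. This is at least $9/4$ for $B=1/3$, the value found near the lowest AGS energy \cite{FOPI,Li}.

It remains to discuss the excitation function of the clustered fraction. For an isospin-symmetric source that is uniform over the range of $w$, with free density $\gamma$, the first row of Table~\ref{tab} holds with equality. We recover the ideal-gas relation \cite{Mekjian,Siemens}
\begin{equation}
\frac1{1-B}=1+r+\frac9{16}r^2+\frac1{27}r^3,\qquad r=\frac{N_d}{N_p^{\rm free}}=6\gamma . \label{B}
\end{equation}
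The limit $\gamma=0.04$ in (ii) corresponds to $B=21\%$, above the $10$--$15\%$ reported at SPS energies in Ref.~\cite{Li}. The fraction $B$ becomes linear in $\gamma$ at low density and vanishes only with it. It therefore does not reach zero at a finite beam energy, as a logarithmic extrapolation of the SIS data would.

The same source can be passed through the cuts of Ref.~\cite{Li}, taking $\delta p=|{\bf p}_1-{\bf p}_2|$. A proton stays free if no nucleon lies in the phase-space volume
\[
V=\frac{2}{9\pi}\Big(\frac{R_0P_0}{\hbar}\Big)^3=13.6 .
\]
The total density of each species is $\gamma/(1-B)$, so the cuts give the clustered fraction
\begin{equation}
B_{\rm cut}=1-\exp\Big(-\frac{2V\gamma}{1-B}\Big).
\end{equation}
At low density $B_{\rm cut}/B\to V/3\approx4.5$. The values $B_{\rm cut}=15\%$ and $10\%$, reported at 20--30 and 80 GeV$/$nucleon, correspond to $B=3.4\%$ and $2.2\%$. These are of the same order as the deuteron-to-proton ratios measured near mid-rapidity at the SPS \cite{NA49}. For real events the conversion is only an estimate, since they are neither uniform nor uncorrelated and they contain spectators. It suggests, however, that the fitted cuts remove many protons that the quantum projection would leave free.

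To summarize, Wigner coalescence can be made to conserve baryon number in every event while obeying the law of mass action exactly. For deuterons from uncorrelated sources this holds at all densities, under the optimal condition $w\le1$. For the four lightest nuclei together it holds up to a density corresponding to $21\%$ of clustered protons. The afterburner of Eq.~(\ref{gibbs}) replaces the fitted pair $(R_0,P_0)$, and Eq.~(\ref{u}) gives the free-proton spectrum. For denser four-species sources and for strongly correlated events, we have the exact criterion (\ref{crit}) but no guarantee that it is met. Equation (\ref{law}) itself remains a model of cluster formation, and testing it against the E895 and NA49 spectra requires a transport calculation that has not been done here.

\end{document}
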